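\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the Kraus--Roth theorem on isolated singularities
of the Gaussian curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraus and Roth determined how a solution of $\Delta u=-\kappa(z)e^{2u}$ and
its first two derivatives behave at an isolated singularity where $\kappa$ is
negative and H\"older continuous. We give a short proof of their full theorem.
Two explicit barriers and the Riesz decomposition control $u$ itself. The
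sharp derivative bounds then follow from the interior estimates for Poisson's
equation, applied on disks of the right size.
\end{abstract}

\section{Introduction}

Nitsche \cite{Nit} classified the isolated singularities of solutions of
$\Delta u=4e^{2u}$ and estimated the derivatives of the solutions near them.
Kraus and Roth \cite{KR} did the same for the equation
\begin{equation}\label{eq:pde}
\Delta u=-\kappa(z)\,e^{2u},
\end{equation}
which says that the metric $e^{u}|dz|$ has Gaussian curvature $\kappa$. The
aim of this note is a simpler proof of their main result
\cite[Theorem 1.1]{KR}. Let $\D$ be the open unit disk. A function $u$ on
$\D\setminus\{0\}$ is said to have \emph{order} $\alpha$ if
\[
\lim_{r\to0}\frac{\max_{|z|=r}u(z)}{\log(1/r)}=\alpha .
\]

\begin{theorem}[Kraus and Roth]\label{thm:main}
Suppose that $\kappa:\D\to\R$ is locally H\"older continuous, that
$\kappa(0)<0$, and that $u\in C^2(\D\setminus\{0\})$ is a real solution of
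\eqref{eq:pde}. Then $u$ has a finite order $\alpha\le1$. Define the remainder
$v$ or $w$ by
\begin{align*}
u(z)&=-\alpha\log|z|+v(z) &&\text{if }\alpha<1,\\
u(z)&=-\log|z|-\log\log(1/|z|)+w(z) &&\text{if }\alpha=1.
\end{align*}
Then the following statements hold, the estimates being for $z\to0$.
\begin{itemize}
\item[(a)] The remainder extends continuously to $\D$.
\item[(b)] Its gradient satisfies
\begin{align*}
&\nabla v\text{ is continuous at }0 &&\text{if }\alpha<1/2,\\
&\nabla v=O\big(|z|^{1-2\alpha}\big) &&\text{if }1/2\le\alpha<1,\\
&\nabla w=O\big(|z|^{-1}(\log(1/|z|))^{-2}\big) &&\text{if }\alpha=1.
\end{align*}
\item[(c)] Its Hessian satisfies
\begin{align*}
&\nabla^2v\text{ is continuous at }0 &&\text{if }\alpha\le0,\\
&\nabla^2v=O\big(|z|^{-2\alpha}\big) &&\text{if }0<\alpha<1,\\
&\nabla^2w=O\big(|z|^{-2}(\log(1/|z|))^{-2}\big) &&\text{if }\alpha=1.
\end{align*}
\end{itemize}
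\end{theorem}

In \cite{KR} the theorem is stated for the derivatives with respect to $z$ and
$\overline z$, which is equivalent. Examples there show that it is sharp. The
singularity is called conical if $\alpha<1$ and a cusp if $\alpha=1$.

Some comments on earlier proofs are in order. For constant curvature one can
use Liouville's formula, that is, the developing map, as in \cite{Nit} and
more recently in \cite{FSX}. This tool is not available when $\kappa$ varies.
The division into conical points and cusps was obtained by Heins \cite{Hei}
for constant curvature and by McOwen \cite{McO} for variable curvature. The
only earlier proof of the whole theorem that we know is the one in \cite{KR};
Zhang \cite{Zha} builds on it to treat higher derivatives. That proof starts
from a maximum principle for the punctured disk, based on a theorem of Brelot
and Saks. The principle is applied in three successive rounds of comparison,
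the last of which needs asymptotic expansions of the curvature of the
comparison metrics. The derivatives are then bounded by splitting and
estimating differentiated logarithmic potentials, with an additional passage
to a double cover when $\alpha=1/2$.

The present proof replaces these steps by two observations. Put
$t=\log(1/|z|)$ and normalize $\kappa(0)=-1$. First, the function
$e^{-u}/|z|$ can be compared directly with $t+\mathrm{const}\pm1/t$. The
curvature of these barriers is computed in one line, and the comparison needs
only the sign of the Laplacian at an interior extremum. At a cusp it gives
$w=O(1/t)$ in a single round. Second, no singular potential has to be
differentiated. Once the size of the remainder is known, the textbook interior
estimates bound its derivatives. On a disk of radius $|z|/2$ the gradient
estimate would only give $\nabla w=O(|z|^{-1}t^{-1})$. We apply it instead on
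a disk of radius $t/2$ in the half-plane that covers the punctured disk, and
this supplies the missing factor $1/t$.

The individual devices have precedents. Arguing at a maximum of a quotient of
metrics is Ahlfors' method \cite{Ahl}. From \cite{KR} we take the use of
barriers adapted to the condition $\kappa(z)-\kappa(0)=O(t^{-2})$, the
intermediate goal $w=O(1/t)$, the representation of $v$ as a potential, and
the subtraction of a multiple of $|z|$ when $\alpha=1/2$. The unknown $e^{-u}$
and rescaled interior estimates are familiar from boundary blow-up problems;
see Kichenassamy \cite{Kic}. Estimating on large disks in the universal cover
is the idea behind the quasi-coordinates of Cheng and Yau \cite{CY} and
Kobayashi \cite{Kob}. The kernels in Lemma \ref{lem:pot} are the classical
Weierstrass kernels \cite[Chapter 4]{HK}. What we contribute is the choice of
barriers and the resulting short argument. No result of \cite{KR} is used.

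Section \ref{sec:prelim} sets up the notation and proves an a priori bound.
Parts (a), (b) and (c) are proved in turn in Section \ref{sec:proof}. The
appendix states the four textbook facts (A1)--(A4) that we quote, and proves
one elementary lemma on potentials.

\section{Preliminaries}\label{sec:prelim}

\subsection{The equation on the half-plane}

Put $K=-\kappa$. Replacing $u$ by $u+\frac12\log K(0)$ and $K$ by $K/K(0)$, we
may assume that $K(0)=1$. We always write $t=\log(1/|z|)$. Fix
$\gamma\in(0,1/2]$ and $T\ge2$ such that $K$ is H\"older continuous with
exponent $\gamma$ on the closure of $D=\{|z|<e^{-T}\}$ and
\begin{equation}\label{eq:K}
1-t^{-2}\le K\le1+t^{-2}\qquad(t\ge T).
\end{equation}
This is possible because $K-1=O(e^{-\gamma t})$. The letter $C$ denotes
positive constants that do not depend on the point considered.

Write $z=e^{-\zeta}$ with $\zeta=t+i\theta$, and regard $K$ also as a function
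of $\zeta$. The function
\[
U(\zeta)=u(z)+\log|z|
\]
is $2\pi$-periodic in $\theta$ and satisfies $\Delta U=Ke^{2U}$. Hence, for
every positive $C^2$ function $y=y(t)$, the function $\phi=U+\log y$ satisfies
\begin{equation}\label{eq:id}
y^2\Delta\phi=Ke^{2\phi}-Q[y],\qquad\text{where }Q[y]=(y')^2-yy''.
\end{equation}
Geometrically, $-Q[y]$ is the curvature of the metric $|d\zeta|/y$.

\subsection{An a priori bound}

\begin{lemma}\label{lem:upper}
For $t\ge T$ we have $e^{-U}\ge t-T-1$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and put
\[
y=t-T-1+\frac1t-\eps t^2,\qquad p=1-t^{-2}.
\]
For $t\ge T$ we have $y'=p-2\eps t$, $y''\ge-2\eps$ and $y\le t(p-\eps t)$.
So on the set $I=\{t\ge T:y(t)>0\}$ we have $p-\eps t>0$ and, by \eqref{eq:K},
\[
Q[y]\le(p-2\eps t)^2+2\eps t(p-\eps t)=p^2-2\eps t(p-\eps t)\le p^2\le K .
\]
The set $I$ is bounded, and it is open because $y(T)<0$. Suppose it is not
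empty. The periodic function $\phi=U+\log y$ tends to $-\infty$ as $t$
approaches $\partial I$, so it attains its maximum over $\{t\in I\}$. At the
maximum point \eqref{eq:id} gives $Ke^{2\phi}\le Q[y]\le K$. Thus $\phi\le0$,
that is, $e^{-U}\ge y$, for $t\in I$. For the remaining $t\ge T$ this
inequality is trivial. Now let $\eps\to0$.
\end{proof}

Since $U$ is bounded for $T\le t\le T+2$, the lemma gives $e^U\le C/t$ for all
$t\ge T$. Therefore
\begin{equation}\label{eq:f}
0<f:=\Delta u=Ke^{2u}\le\frac{C}{|z|^2t^2}\qquad\text{in }D\setminus\{0\}.
\end{equation}
In particular $f$ is integrable over $D$.

\section{Proof of the main result}\label{sec:proof}

\subsection{The order and the size of the remainders}

For a function $g$ on $D$ let
\[
N_g(z)=\frac1{2\pi}\int_D\log|z-\xi|\,g(\xi)\,dA(\xi),
\]
where $dA$ is area measure.

\begin{proposition}\label{prop:order}
There are a real number $\alpha\le1$ and a bounded harmonic function $h$ on
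$D$ such that
\begin{equation}\label{eq:riesz}
u=-\alpha\log|z|+h+N_f,\qquad -C\log t\le N_f\le0
\qquad\text{in }D\setminus\{0\}.
\end{equation}
In particular $u=\alpha t+O(\log t)$, so $u$ has order $\alpha$.
\end{proposition}

\begin{proof}
The function $u+\log|z|$ is subharmonic in a neighbourhood of $\overline D$
with $0$ removed. By Lemma \ref{lem:upper} it is bounded above near $0$, so it
extends subharmonically across $0$. Its Riesz measure on $D$ is $f\,dA/2\pi$
plus a nonnegative mass at $0$, which we call $1-\alpha$. Now (A1) gives the
representation, with $h$ harmonic in $D$.

Since $D$ has diameter less than $1$, the kernel $\log|z-\xi|$ is negative. So
the bounds for $N_f$ follow from \eqref{eq:f} and the first formula in
\eqref{eq:radial}. They show that $h=u+\alpha\log|z|-N_f$ is bounded near
$\partial D$, hence in $D$.
\end{proof}

\begin{proposition}[Cusps]\label{prop:cusp}
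If $\alpha=1$, then $w=O(1/t)$.
\end{proposition}

\begin{proof}
Put $y=t+b-1/t$, where $b>0$ is so large that $\phi=U+\log y\ge0$ on the line
$t=T$. Since $y''<0$,
\[
Q[y]\ge(1+t^{-2})^2\ge K\qquad(t\ge T).
\]
Let $\eps>0$. By \eqref{eq:riesz} we have $\phi=O(\log t)$, so
$\phi+\eps t\to+\infty$ as $t\to\infty$, uniformly in $\theta$. If
$\phi+\eps t$ were negative somewhere in $\{t\ge T\}$, it would have a negative
minimum at a point with $t>T$. There $\phi<0$ and $\Delta\phi\ge0$, which
contradicts \eqref{eq:id}. Letting $\eps\to0$ we get $\phi\ge0$. Together with
Lemma \ref{lem:upper} this gives
\[
t-T-1\le e^{-U}\le t+b .
\]
Hence $w=-\log(e^{-U}/t)=O(1/t)$.
\end{proof}

\begin{proposition}[Conical points]\label{prop:cone}
If $\alpha\le0$, then $v$ extends to a function in $C^2(D)$. If $0<\alpha<1$,
then there is a real affine function $P$ such that
\begin{equation}\label{eq:cone}
v=P+O\big(|z|^{2-2\alpha}\big).
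\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:riesz}, $v=h+N_f$ is bounded above. So
\[
f=|z|^{-2\alpha}q,\qquad\text{where }q=Ke^{2v}\text{ is bounded in }D.
\]
If $\alpha\le0$, then $f$ is bounded, and $v\in C^1(D)$ by (A2). Then $f$ is
locally H\"older continuous in $D$, and $v\in C^2(D)$ by (A2) again.

If $0<\alpha<1$ and $\alpha\ne1/2$, then \eqref{eq:cone} follows from Lemma
\ref{lem:pot} with $s=2\alpha$ and Taylor's formula for $h$.

Let $\alpha=1/2$. Lemma \ref{lem:pot} with $s=3/2$ shows that $v$ has a limit
$v(0)$ at $0$ and that $v=v(0)+O(|z|^{1/2})$. Hence $f=q(0)/|z|+g$ with
$|g|\le C|z|^{\gamma-1}$. By \eqref{eq:radial} the potential of the first term
is $q(0)|z|$ plus a constant. By Lemma \ref{lem:pot} with $s=1-\gamma$, the
potential of $g$ is affine up to an error $O(|z|^{1+\gamma})$. This gives
\eqref{eq:cone}.
\end{proof}

These propositions prove part (a) of Theorem \ref{thm:main}, and also (b) and
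(c) for $\alpha\le0$. From now on $0<\alpha\le1$. We write $r=|z|$ and let
$B_z$ be the disk with centre $z$ and radius $r/2$.

\subsection{First derivatives}

Let $0<\alpha<1$. On $B_z$ we have $v-P=O(r^{2-2\alpha})$ and
$\Delta(v-P)=f=O(r^{-2\alpha})$. So (A3) gives
\begin{equation}\label{eq:gradv}
\nabla v=\nabla P+O\big(|z|^{1-2\alpha}\big).
\end{equation}
If $\alpha<1/2$, then \eqref{eq:cone} and \eqref{eq:gradv} show that $v$ is
differentiable at $0$ and that $\nabla v$ is continuous there. If
$\alpha\ge1/2$, the constant $\nabla P$ is absorbed by the error term.

Let $\alpha=1$ and put $W(\zeta)=w(e^{-\zeta})=U+\log t$. We know that
$W=O(1/t)$. Hence \eqref{eq:id} with $y=t$, together with \eqref{eq:K}, gives
\begin{equation}\label{eq:lapW}
\Delta W=\frac{Ke^{2W}-1}{t^2}=O(t^{-3}).
\end{equation}
For large $t$ apply (A3) to $W$ on the disk in the $\zeta$-plane with centre
$\zeta$ and radius $t/2$. On this disk the real part lies between $t/2$ and
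$3t/2$, so
\[
|\nabla W(\zeta)|\le C\big(t^{-1}\cdot t^{-1}+t\cdot t^{-3}\big)=O(t^{-2}).
\]
Therefore
\begin{equation}\label{eq:gradw}
|\nabla w(z)|=\frac{|\nabla W(\zeta)|}{|z|}=O\big(|z|^{-1}t^{-2}\big).
\end{equation}
This proves (b).

\subsection{Second derivatives}

Conical points and cusps can now be treated together. Put
\[
(g,m)=\big(v-P,\ |z|^{-2\alpha}\big)\ \text{ if }\alpha<1,\qquad
(g,m)=\big(w,\ |z|^{-2}t^{-2}\big)\ \text{ if }\alpha=1.
\]
We have to show that $\nabla^2g=O(m)$. In the first case $\Delta g=Ke^{2u}$,
and in the second $\Delta g=Ke^{2u}-m$.

In both cases $e^{2u}=O(m)$. By \eqref{eq:gradv} and \eqref{eq:gradw},
$\nabla g=O(|z|m)$, and consequently $\nabla u=O(1/|z|)$. Thus $e^{2u}$ and
$m$ are both $O(m)$ and both have gradient $O(m/|z|)$. On $B_z$ the function
$m$ is comparable with $m(z)$, so both have $\gamma$-H\"older seminorm at most
$Cr^{-\gamma}m(z)$ there. Since $K$ is bounded and $\gamma$-H\"older on $D$,
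we obtain for small $z$
\[
\sup_{B_z}|\Delta g|+r^\gamma[\Delta g]_{\gamma,B_z}\le Cm(z).
\]
The bound for $\nabla g$ gives
\[
\sup_{B_z}|g-g(z)|\le Cr^2m(z).
\]
Now (A4), applied to $g-g(z)$ on $B_z$, yields $|\nabla^2g(z)|\le Cm(z)$. This
proves (c) and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Undoing the normalization in Proposition \ref{prop:cusp} gives
$w=-\frac12\log(-\kappa(0))+O(1/t)$. This includes the value of $w(0)$, which
is needed for the geometric applications in \cite{KR}. Formula \eqref{eq:lapW}
also gives Zhang's improvement $w_{z\overline z}=O(|z|^{-2}t^{-3})$ for the
mixed derivative \cite{Zha}. The supplementary results of \cite{KR} for
curvature that is only bounded or continuous are not addressed here.
\end{remark}

\section{Appendix: Tools from potential theory}

We quote the following standard results. In (A3) and (A4), $B$ is a disk with
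centre $a$ and radius $R$, the function $g$ belongs to $C^2(B)$, and
\[
[F]_{\gamma,B}=\sup_{x\ne x'\in B}\frac{|F(x)-F(x')|}{|x-x'|^\gamma}.
\]

\begin{itemize}
\item[(A1)] \cite[Theorems 3.6.1 and 3.7.9]{Ran} A subharmonic function that
is bounded above near an isolated singularity extends subharmonically across
it. If $S\not\equiv-\infty$ is subharmonic on a disk containing $\overline D$,
then $\mu=\Delta S/2\pi$ is a nonnegative measure, finite on $D$, and
$S(z)-\int_D\log|z-\xi|\,d\mu(\xi)$ agrees with a harmonic function on $D$.

\item[(A2)] \cite[Lemmas 4.1 and 4.2]{GT} If $F$ is bounded and measurable on
$D$, then $N_F\in C^1(D)$. If $F$ is also locally H\"older continuous, then
$N_F\in C^2(D)$.

\item[(A3)] \cite[Theorem 3.9]{GT} With an absolute constant $C$,
\[
|\nabla g(a)|\le C\Big(R^{-1}\sup_B|g|+R\sup_B|\Delta g|\Big).
\]

\item[(A4)] \cite[Theorem 4.6]{GT} For $0<\gamma<1$, with $C$ depending only
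on $\gamma$,
\[
|\nabla^2g(a)|\le C\Big(R^{-2}\sup_B|g|+\sup_B|\Delta g|
+R^\gamma[\Delta g]_{\gamma,B}\Big).
\]
\end{itemize}

The mean value of $\log|z-\xi|$ over the circle $|\xi|=e^{-\tau}$ is
$-\min(t,\tau)$. This gives two explicit potentials in $D\setminus\{0\}$:
\begin{equation}\label{eq:radial}
\begin{aligned}
N_g(z)&=-\int_T^\infty\min(t,\tau)\,\tau^{-2}\,d\tau=-1-\log(t/T)
&&\text{for }g=|z|^{-2}t^{-2},\\
N_g(z)&=-\int_T^\infty\min(t,\tau)\,e^{-\tau}\,d\tau=|z|-(T+1)e^{-T}
&&\text{for }g=|z|^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pot}
Let $0<s<2$ with $s\ne1$, and let $g$ be a real measurable function on $D$
with $|g(\xi)|\le C|\xi|^{-s}$. Then $N_g=L+O(|z|^{2-s})$ for some real affine
function $L$.
\end{lemma}

\begin{proof}
If $s>1$, put $E(x)=\log|1-x|$ and $L=N_g(0)$. If $s<1$, put
\[
E(x)=\log|1-x|+\re x,\qquad
L(z)=N_g(0)-\re\Big(\frac z{2\pi}\int_D\frac{g(\xi)}{\xi}\,dA(\xi)\Big).
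\]
In both cases the substitution $\xi=z\eta$ gives
\[
|N_g(z)-L(z)|=\frac1{2\pi}\Big|\int_DE(z/\xi)\,g(\xi)\,dA(\xi)\Big|
\le C|z|^{2-s}\int_{\C}|E(1/\eta)|\,|\eta|^{-s}\,dA(\eta).
\]
The last integrand has a logarithmic singularity at $\eta=1$. For $s>1$ it is
$O(|\eta|^{-s}\log(1/|\eta|))$ at $0$ and $O(|\eta|^{-1-s})$ at $\infty$. For
$s<1$ it is $O(|\eta|^{-1-s})$ at $0$ and $O(|\eta|^{-2-s})$ at $\infty$. So
the integral is finite.
\end{proof}

\end{document}
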